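\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\step}[1]{\par\addvspace{\medskipamount}\noindent\textbf{#1.}\enspace\ignorespaces}
\newcommand{\Qf}{Q_{\mathrm{fat}}}
\newcommand{\Qj}{Q_{\mathrm{jul}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\overline{\mathbb{C}}}
\DeclareMathOperator{\intr}{int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{plain}
\newtheorem*{introA}{Theorem \ref{thm:dichotomy}}
\newtheorem*{introB}{Theorem \ref{thm:fsr}}
\newtheorem*{introC}{Theorem \ref{thm:julia}}

\title{Core entropy and the universality of polynomial matings}
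\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Park proved that if a post-critically finite polynomial has core entropy zero, then every obstructed mating with it has a Levy cycle. We prove that matings with the iterates of any other post-critically finite polynomial are universal. Let $f$ have positive core entropy, and let $F$ be a post-critically finite branched covering with a periodic critical point and no Levy cycle. We construct a mating with an iterate of $f$ that contains an iterate of $F$ and has exactly the same irreducible Thurston obstructions as that iterate. For finite subdivision rules whose vertices are Fatou points, one of them fixed, $F$ need not be iterated and the mating has polynomial size. As an application, every post-critically finite rational map with non-empty Fatou set has an iterate that is a renormalization of a mating.
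\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By W.~Thurston's characterization, a post-critically finite branched covering of the sphere with hyperbolic orbifold is equivalent to a rational map unless it has an obstructing multicurve \cite{DH}. There are infinitely many multicurves to test, so one looks for families in which obstructions take a simple form. The classical test case is the mating of polynomials, which is completely understood in degree two. In this paper we show that in high degree the mating problem contains the general problem, and that core entropy determines exactly which polynomials allow this.

\step{Matings and their obstructions}
Let $f$ and $g$ be monic post-critically finite polynomials of the same degree. Each extends to the closed disc $\D$ obtained by adding a circle at infinity to $\mathbb C$. Gluing the two discs by $\theta\mapsto-\theta$ gives a branched covering $f\uplus g$, the \emph{formal mating}. The common circle is the \emph{equator}.

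In degree two, every obstructed formal mating has a Levy cycle. This leads to the theorem of Rees, Shishikura and Tan that two quadratic polynomials are mateable exactly when they are not in conjugate limbs \cite{Tan}. Shishikura and Tan found two hyperbolic cubic polynomials whose mating is obstructed and has no Levy cycle \cite{ST}. No general criterion of the quadratic kind is known in higher degree; see \cite{Questions} for a survey.

There are positive results when one polynomial is simple, for instance \cite{Sharland} and \cite[Appendix A]{Luo}. The \emph{core entropy} $h(f)$ is the topological entropy of $f$ on its Hubbard tree. Park proved that if $h(f)=0$, then a mating with $f$ can only be obstructed if it has a Levy cycle \cite{Park}. For hyperbolic polynomials, Levy cycles correspond to cycles of periodic external rays \cite{BD}. Since the condition $h(f)=0$ passes to iterates, this settles the mating problem for all iterates of a hyperbolic polynomial of core entropy zero.

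\step{Universality}
We say that $F$ is a \emph{piece} of $H$ if $H$ is obtained from $F$ by changing it inside finitely many discs in the Fatou set. The piece is \emph{faithful} if $F$ and $H$ have the same irreducible Thurston obstructions, with the same mapping degrees. See Definition \ref{defn:piece}.

\begin{introA}
For a monic post-critically finite polynomial $f$, the following are equivalent.
\begin{enumerate}
\item The core entropy of $f$ is positive.
\item For some $n\ge1$ and some hyperbolic post-critically finite polynomial $g$, the formal mating $f^n\uplus g$ has a Thurston obstruction and no Levy cycle.
\item For every post-critically finite branched covering $F$ with a periodic critical point and no Levy cycle, there are $N,n\ge1$ and a post-critically finite polynomial $g$ such that $F^N$ is a faithful piece of $f^n\uplus g$. If every critical orbit of $F$ contains a periodic critical point, then $g$ can be chosen hyperbolic.
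\end{enumerate}
\end{introA}

The implication $(2)\Rightarrow(1)$ is Park's theorem. The new statement is $(1)\Rightarrow(3)$. It shows that there is no intermediate behavior: either Levy cycles account for all obstructed matings with the iterates of $f$, or the obstructions of every map $F$ as in (3) occur in such matings.

\step{Finite subdivision rules}
For many maps given by finite subdivision rules \cite{CFP}, the construction is efficient.

\begin{introB}
Let $f$ be a monic post-critically finite polynomial of positive core entropy. There is a constant $c=c(f)$ with the following property. Let $F$ be the subdivision map of a finite subdivision rule on $S^2$, marked by its vertices. Suppose that every vertex is a Fatou point and that some vertex is fixed. Let $E$ be the number of level-$1$ edges. Then $F$ is a faithful piece of $f^n\uplus g$, where $\deg f^n\le E^c$ and $g$ is a hyperbolic polynomial with at most $2E+1$ finite post-critical points.
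\end{introB}

For example, a criterion for mateability with the iterates of the airplane polynomial would decide whether any such subdivision rule is obstructed, through a mating of polynomially related size.

\step{Julia sets in matings}
Meyer proved that a post-critically finite rational map with empty Fatou set has an iterate that is a mating \cite{Meyer1,Meyer2}. With a non-empty Fatou set there may be no such iterate. The next theorem treats all of the remaining maps.

\begin{introC}
Let $f$ be a monic post-critically finite polynomial of positive core entropy, and let $F$ be a post-critically finite rational map with non-empty Fatou set. Then there are $N,n\ge1$, a post-critically finite polynomial $g$, a rational map $R$ equivalent to $f^n\uplus g$, and a quasiconformal homeomorphism $\Psi$ of $\hat{\mathbb C}$ such that $\Psi\circ F^N=R\circ\Psi$ near the Julia set $J_F$. In particular $\Psi(J_F)\subset J_R$. If $F$ is hyperbolic, then so is $g$.
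\end{introC}

Thus every post-critically finite rational map has an iterate that is either a mating or a renormalization of a mating, in the sense of \cite{CPT2}.

\step{Method and earlier constructions}
We thread one edge of the Hubbard tree of $f$ through the dynamical sphere of $F$. Positive entropy gives this edge arbitrarily many preimages inside itself. We use them to reproduce $F$ along the thread, and we build $g$ on the complement. We then enclose everything added to $F$ in an invariant graph whose edges have parallel preimages, and no obstruction can cross such a graph.

The last step adapts the blowing up of arcs of Pilgrim and Tan \cite{PT}; see also \cite{BHI}. Joining preimage cells along a spanning tree to obtain an equator is an idea of Meyer \cite{Meyer1}. Julia sets have been embedded in those of higher degree maps before, for example in \cite{WY}, but not, as far as we know, in matings.

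We do not remove the iterate of $F$ in Theorems \ref{thm:dichotomy} and \ref{thm:julia}. Our results also do not address the mating problem in a fixed degree.

\step{Notation}
A \emph{branched covering} is an orientation-preserving post-critically finite branched self-covering of $S^2$ of degree at least two. \emph{Equivalent} means combinatorially equivalent. We write $P_F$ for the post-critical set, omitting $\infty$ for a polynomial. A \emph{cross-cut} of a rectangle or an annulus is a properly embedded arc joining its two long sides or its two boundary circles.

\section{Pieces and equators}\label{sec:prelim}

Let $F$ be a branched covering with a finite marked set $Q\supset P_F$ such that $F(Q)\subset Q$. A marked point is a \emph{Fatou point} if its orbit contains a periodic critical point, and a \emph{Julia point} otherwise. We write $Q=\Qf\sqcup\Qj$ accordingly. We always assume that $\Qf\neq\emptyset$ and $\Qj\subset P_F$. Unless stated otherwise, $Q=P_F$.

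The Thurston transformation of a multicurve $\Gamma$ sends $\gamma$ to $\sum [\gamma']/\deg(\gamma'\to\gamma)$. The sum is over the components $\gamma'$ of $F^{-1}(\gamma)$ that are isotopic to curves of $\Gamma$. We call $\Gamma$ an \emph{obstruction} if the spectral radius is at least $1$, and \emph{irreducible} if the matrix is irreducible. Every obstruction contains an irreducible one. A \emph{Levy cycle} is a cyclically ordered multicurve in which each curve is isotopic to a degree-one lift of the next. It is an irreducible obstruction.

We use the following known results.
\begin{itemize}
\item[(T1)] A branched covering with at least five post-critical points and no obstruction is equivalent to a rational map \cite{DH}. A post-critically finite rational map with a periodic critical point has no obstruction \cite[Appendix B]{McM}.
\item[(T2)] A post-critically finite topological polynomial is equivalent to a polynomial if it has no Levy cycle. This is always so if each of its post-critical cycles contains a critical point \cite{BFH}, \cite[Chapter 10]{Hub}.
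\item[(T3)] A branched covering with a periodic critical point and no Levy cycle is equivalent to a \emph{B\"ottcher expanding} map \cite[Theorem A]{BD}. Such a map is locally conjugate to a power map at each critical cycle, and its iterates have no Levy cycles. The diameters of the lifts under $F^N$ of any path in $S^2\setminus\Qf$ tend to zero uniformly as $N\to\infty$. Post-critically finite rational maps are B\"ottcher expanding.
\end{itemize}

\begin{defn}[Holes]
A \emph{system of holes} for $F$ consists of disjoint closed discs $U_q$, for $q\in\Qf$, such that $U_q\cap Q=\{q\}$, $q\in\intr U_q$, and $F(U_q)\subset\intr U_{F(q)}$. We put
\[
S=S^2\setminus\bigcup_q\intr U_q,\qquad S'=F^{-1}(S)\subset\intr S .
\]
For $x\in F^{-1}(\Qf)$, let $U'_x$ be the component of $F^{-1}(U_{F(x)})$ containing $x$. The $U'_x$ are the closed complementary discs of $S'$, and $U_q\subset\intr U'_q$.
\end{defn}

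A B\"ottcher expanding map has a system of holes, which also serves for its iterates.

\begin{defn}[Faithful pieces]\label{defn:piece}
We say that $F$ is a \emph{piece} of a branched covering $H$ if, after replacing both by equivalent maps, $F$ has a system of holes such that
\begin{itemize}
\item $H=F$ on $S'$,
\item $P_H\cap\intr S=\Qj$, and
\item each $U_q$ contains at least two points of $P_H$.
\end{itemize}
Every multicurve of $(S^2,Q)$ can then be drawn in $\intr S$, where it is a multicurve of $(S^2,P_H)$. The piece is \emph{faithful} if this gives a bijection between the irreducible obstructions of $F$ and those of $H$, and for each such $\Gamma$ the lifts that are isotopic into $\Gamma$ are the same for both maps.
\end{defn}

A piece is a small map in the sense of Pilgrim's decomposition theory \cite{Pilgrim}. If it is faithful, then $H$ is obstructed exactly when $F$ is, and $H$ has a Levy cycle exactly when $F$ does.

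The next lemma is a form of the standard equator criterion; compare \cite{Meyer2}. We include the proof because one polynomial will be prescribed.

\begin{lem}[Equators]\label{lem:equator}
Let $H$ be a branched covering of degree $D$. Suppose that a Jordan curve disjoint from $P_H$ cuts $S^2$ into completely invariant closed discs $W$ and $B$. Suppose that collapsing $B$ to a point gives a map equivalent to a monic polynomial $p$, and that collapsing $W$ also gives a map equivalent to a polynomial. Then $H$ is equivalent to $p\uplus g$ for a monic representative $g$ of the second polynomial.
\end{lem}

\begin{proof}
After an isotopy near $\partial W$, we may identify $\partial W$ with $\mathbb R/\mathbb Z$ so that $H(t)=Dt$. There are homeomorphisms $h_0,h_1:W\to\D$ with $p\circ h_1=h_0\circ H$ that are isotopic relative to $P_H\cap W$, by an isotopy that may move the boundary. Lift the boundary values of this isotopy to a path of homeomorphisms $\kappa_s$ of $\mathbb R$. Then $D\kappa_1(t)=\kappa_0(Dt)+j$ for an integer $j$.

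Isotope $h_0$ in a collar until $\kappa_0(t)=t+j/(D-1)$, and lift this isotopy to $h_1$. The equation now gives $\kappa_1=\kappa_0$. Hence $h_0$ and $h_1$ are isotopic relative to the boundary as well. Composing both with a rotation by a $(D-1)$-st root of unity makes their boundary values the identity, and replaces $p$ by a monic conjugate.

Do the same on $B$, with the opposite orientation of the circle. The homeomorphisms glue to an equivalence between $H$ and a formal mating. Finally, rotate both hemispheres together to restore $p$.
\end{proof}

\section{Invariant arc systems and ribbons}\label{sec:arcs}

\begin{defn}[Invariant arc systems]
Fix a system of holes. An \emph{arc system} is a finite family $\A$ of disjoint properly embedded arcs in $S\setminus\Qj$ that meets every component of $\partial S$ and cuts $S$ into discs, each containing at most one point of $\Qj$. It is \emph{invariant} if it is isotopic relative to $\partial S\cup\Qj$ to a family $\A^*$ such that $\A^*\cap S'$ is a union of components of $F^{-1}(\A)$.
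\end{defn}

\begin{eg}\label{eg:fsr}
Let $F$ be the subdivision map of a finite subdivision rule on $S^2$, and let $Q$ be its vertex set. Suppose that $Q=\Qf$. Precompose $F$ with a radial contraction near each vertex that preserves the level-$1$ edges. Small discs about the vertices then form a system of holes. Each level-$0$ edge is a union of level-$1$ edges. So the level-$0$ edges cut out an invariant arc system, with $\A^*=\A$.
\end{eg}

The next lemma is a variant of the existence of invariant graphs for high iterates \cite{FPP}. We need all vertices to lie in holes, but we need invariance only up to isotopy.

\begin{lem}\label{lem:expanding}
If $F$ is B\"ottcher expanding, then every arc system is invariant for $F^N$ for all large $N$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the graph dual to $\A$, chosen so that the points of $\Qj$ are vertices. Then $S_N=F^{-N}(S)$ is a regular neighborhood of $\Sigma_N=F^{-N}(\Sigma)$, and the components of $F^{-N}(\A)$ are dual to the edges of $\Sigma_N$.

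Choose disjoint rectangular neighborhoods $V_\alpha\subset S\setminus\Qj$ of the arcs $\alpha\in\A$. Perturb a copy of each $\alpha$ slightly, so that it is transverse to $\Sigma_N$ and misses the vertices. By (T3), for large $N$ every edge of $\Sigma_N$ that meets this copy lies in $V_\alpha$.

Suppose that the copy crosses an edge $e$ more than once. Take two crossings that are consecutive along $e$. Replace the subarc between them by the segment of $e$ between them, and perturb. The result is a simple arc in $V_\alpha$ with the same endpoints, so it is isotopic to $\alpha$. It has fewer crossings with $\Sigma_N$ and meets no new edge.

Repeating this, we obtain a family that crosses each edge of $\Sigma_N$ at most once. It meets a thin regular neighborhood of $\Sigma_N$ in arcs dual to distinct edges. An isotopy supported in $\intr S$ and fixing the vertices of $\Sigma_N$ carries this neighborhood to $S_N$, and these arcs to components of $F^{-N}(\A)$.
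\end{proof}

\begin{lem}[Ribbons]\label{lem:ribbon}
Let $\A$ be an invariant arc system. There is a homeomorphism $\iota$, isotopic to the identity relative to $\Qj\cup\bigcup_qU_q$, with the following property. After $F$ is replaced by $F\circ\iota^{-1}$, and hence $S'$ by $\iota(S')$, there is a closed annulus $C\subset S^2\setminus\Qj$ such that
\begin{enumerate}
\item $C$ meets $\partial S\cup\partial S'$ in finitely many cross-cuts, and meets every component of $\partial S$;
\item $C\cap S$ consists of $2|\A|$ rectangles;
\item $C\cap S'=F^{-1}(C\cap S)$.
\end{enumerate}
\end{lem}

\begin{proof}
We first join the arcs of $\A$ into a tree. Start with one arc, prolonged slightly into the holes at both ends. The union of the arcs and the holes is connected, since its complement consists of discs. So as long as some arc is unused, some unused arc ends on a hole that the tree already enters. Join this end to the tree inside the hole, and prolong the other end slightly. We obtain a tree $T_0$ with $T_0\cap S=\A$. Let $T_0^*$ be the isotopic tree in which $\A$ is replaced by $\A^*$.

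The preimages of a disc containing at most one critical value are discs. Hence $F^{-1}(\A)$ cuts $S'$ into discs, and the same procedure adds all remaining components of $F^{-1}(\A)$ to $T_0^*$. The joins are now drawn in the discs $U'_x$. They can be kept outside the holes $U_q$, because $\A^*$ enters each annulus $U'_q\setminus U_q$. We obtain a tree $T_1$ with $T_1\cap S'=F^{-1}(\A)$. It differs from $T_0^*$ by trees attached in $\intr S\setminus\Qj$.

Let $C_i$ be a thin collar of the boundary of a thin regular neighborhood of $T_i$. We choose the collars so that they agree in the holes and $C_1\cap S'=F^{-1}(C_0\cap S)$. The regular neighborhoods of $T_1$, $T_0^*$ and $T_0$ are isotopic relative to the holes and $\Qj$. So there is $\iota$ as in the statement with $\iota(C_1)=C_0$. Take $C=C_0$.
\end{proof}

\section{Extending maps over the two hemispheres}\label{sec:extension}

\subsection{The prescribed polynomial}

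Let $p$ be a post-critically finite polynomial. Its Hubbard tree $T$ is the regulated hull of $P_p$. The vertices of $T$ are the points of $P_p$ and the branch points. The map $p$ sends vertices to vertices and edges to edge paths.

\begin{defn}[Width]
The \emph{width} of $p$ is the largest number of times that the path $p(e)$ runs over $e$, among the edges $e$ of $T$.
\end{defn}

If $h(f)>0$, then the incidence matrix of $f$ on its Hubbard tree has spectral radius greater than one. So some power of it has a diagonal entry at least two. Hence there is $m=m(f)$ such that
\begin{equation}\label{eq:width}
f^{mj}\text{ has width at least }2^j\quad\text{for all }j\ge1.
\end{equation}
This is our only use of positive entropy.

Let $W$ be a long rectangle. A \emph{slice} of $W$ is a cross-cut, or the part of $W$ between two disjoint cross-cuts. Slices are disjoint from the two short ends of $W$.

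\begin{lem}\label{lem:white}
Let $X_1,\dots,X_M$ be disjoint slices of $W$, with union $X$. Let $\phi:X\to W$ map each $X_i$ homeomorphically onto a slice, taking $X_i\cap\partial W$ to $\partial W$ and preserving orientation if $X_i$ is two-dimensional. Let $p$ be a monic post-critically finite polynomial of width at least $10M+8$. Then there are orientation-preserving homeomorphisms $h_0,h_1:W\to\D$ such that
\begin{enumerate}
\item the set $P_W=h_0^{-1}(P_p)$ lies in the two end components of $W\setminus X$ and meets both;
\item $h_0$ and $h_1$ agree near $P_W$ and are isotopic relative to $P_W$;
\item $h_0^{-1}\circ p\circ h_1$ equals $\phi$ on $X$, and winds each component of $\partial W\setminus X$ at least three times around $\partial W$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e$ be an edge that realizes the width $L$. Take a band $Y\subset\D$ whose two ends lie on the circle at infinity and which crosses $T$ exactly once, in the interior of $e$. Both sides of $Y$ contain points of $P_p$. Choose $h_0$ so that it carries onto $Y$ a slice containing $X\cup\phi(X)$ in its relative interior. This gives (1).

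Each lift of $Y$ under $p$ is a band that crosses $p^{-1}(T)\supset T$ exactly once. Let $Y_1,\dots,Y_L$ be the lifts that cross $e$, in their order along $e$. Each crosses $T$ only once, so they are parallel to $Y$ relative to $P_p$. Call their ends \emph{top} and \emph{bottom} consistently with the two long sides of $W$.

The part of $e$ between $Y_j$ and $Y_{j+1}$ is mapped into $T\setminus Y$, and hence to one side of $Y$. Since $p$ preserves orientation, the homeomorphisms $p:Y_j\to Y$ alternately preserve and exchange top and bottom.

Number the $X_i$ in their order along $W$. We can therefore choose $j_1\in\{9,10\}$ and $j_{i+1}\in\{j_i+9,j_i+10\}$ so that each map
\[
h_1|_{X_i}=(p|_{Y_{j_i}})^{-1}\circ h_0\circ\phi
\]
takes top to top. The images are parallel to $Y$ and occur in the same order as the $X_i$. So these maps extend to a homeomorphism $h_1$ satisfying (2).

The $h_1$-image of each component of $\partial W\setminus X$ contains an end of each of eight consecutive bands $Y_j$. Four of these ends have the same image under $p$. This proves (3).
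\end{proof}

\subsection{The other hemisphere}

Let $B$ be a closed disc. A \emph{star} in $B$ is a union of arcs, called \emph{legs}, that join a center in $\intr B$ to distinct points of $\partial B$, called \emph{feet}. The legs meet only at the center, and meet $\partial B$ only at the feet. Fix finitely many disjoint stars, and a point $o\in\intr B$ outside them.

\begin{lem}\label{lem:black}
Let $\Omega$ be a closed disc whose boundary consists of arcs $J_1,I_1,\dots,J_s,I_s$ in positive cyclic order, where $s\ge1$. Let $\phi:\partial\Omega\to B$ be continuous, and suppose that
\begin{itemize}
\item each $I_i$ is wound monotonically around $\partial B$ at least three times in the positive direction;
\item each $J_i$ is divided by a point $v_i$ into two arcs, each mapped homeomorphically to a leg of a star with center $\phi(v_i)$.
\end{itemize}
Then $\phi$ extends over $\Omega$ as an orientation-preserving map that is locally injective away from the $v_i$ and one interior critical point, whose value is $o$. It takes $\intr\Omega$ into $\intr B$, and near $v_i$ it makes at least one full turn about $\phi(v_i)$.
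\end{lem}

\begin{proof}
Suppose that $\phi(J_i)$ enters along a leg $\ell$ and leaves along a different leg $\ell'$. Let $y$ be the first point of $I_i$ that maps to the foot of $\ell$, and join $v_i$ to $y$ by an arc in $\Omega$. This cuts off a triangle. Map it homeomorphically onto the sector of $B$ that runs positively from $\ell'$ to $\ell$. After doing so wherever necessary, we may assume that each $J_i$ runs in and out along a single leg $\ell_i$. Each $I_i$ still winds at least twice.

The paths $\phi(I_i)$ now fit together into a loop of degree $k\ge2$ in $\partial B$. Let $\widetilde B\to B$ be the $k$-fold cyclic covering branched over $o$. The loop lifts to a single circuit of $\partial\widetilde B$. Lift $\ell_i$ starting from the corresponding junction point of this circuit.

These lifted legs are disjoint. Indeed, each star misses some path from $o$ to $\partial B$, so the feet of one lift of a star lie within less than one turn. Distinct junction points are at least two turns apart. Cutting $\widetilde B$ along the lifted legs therefore gives a closed disc. The lift of $\phi$ identifies its boundary with $\partial\Omega$. Extend this identification to a homeomorphism of discs, and project to $B$.
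\end{proof}

\section{Matings with a prescribed piece}\label{sec:main}

The purpose of this section is to prove the following theorem.

\begin{thm}\label{thm:main}
Let $F$ be a branched covering with marked set $Q$, a fixed point $q_0\in\Qf$, and an invariant arc system $\A$. Suppose that $\Qj=\emptyset$ or that $F$ has no Levy cycle. Let $p$ be a monic post-critically finite polynomial of width at least $150\,|\A|\deg F$. Then $F$ is a faithful piece of $p\uplus g$ for some monic post-critically finite polynomial $g$. We have $|P_g|=4|\A|+1+|\Qj|$, and $g$ is hyperbolic if $\Qj=\emptyset$.
\end{thm}

Replace $F$ as in Lemma \ref{lem:ribbon}, and let $C$ be the annulus given there.

\subsection{The graphs}
We construct a rectangle $W\subset C$, graphs $\G\subset\G'$, and a map $\phi:\G'\to\G$ that sends each open edge homeomorphically to an open edge.

\step{Step 1: The boundary circles}
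Place one vertex in each component of $\partial S\setminus C$. This makes $\partial S$ a graph with $4|\A|$ vertices, each of whose edges crosses $C$ once. Each component of $\partial S$ is a cycle of even length, because the core of $C$ is a Jordan curve. Lift this graph structure to $\partial S'$, and put $\phi=F$ there. By Lemma \ref{lem:ribbon}(3), each edge of $\partial S'$ also crosses $C$ once.

\step{Step 2: The connecting edges}
For each $q\in\Qf$, some rectangle of $C$ runs across the annulus $U'_q\setminus\intr U_q$. Following it, draw an edge $k_q$ in this annulus from a vertex $u_q$ of $\partial U'_q$ to a vertex of $\partial U_q$, crossing $C$ exactly once. Choose an edge $\varepsilon_q$ of $\partial U_{F(q)}$ incident to $F(u_q)$.

\step{Step 3: Opening the ribbon}
Since $q_0$ is fixed, $\varepsilon_{q_0}$ is an edge of $\partial U_{q_0}$. Let $c_1\neq c_2$ be its endpoints. Follow the rectangle of $C\cap U_{q_0}$ that begins on $\varepsilon_{q_0}$. The vertices $c_1$ and $c_2$ are on opposite sides of it.

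First draw an edge $k_*$ from $c_1$ across this rectangle to a new vertex $o$. Further along, remove an open subrectangle from $C$, and call the remaining long rectangle $W$. Finally, draw a loop at $c_1$ around one end of $W$ and a loop at $c_2$ around the other end, approaching from the two sides. We choose the loops to cross $W$ once each, and to bound disjoint open discs $\Delta_1,\Delta_2\subset U_{q_0}$ that miss $k_*$.

Let $\G$ be the union of $\partial S$, the edge $k_*$, and the two loops.

\step{Step 4: Folding}
For each $q\in\Qf$ consider the graph $\partial U_q\cup k_q$, together with $k_*$ if $q=q_0$. It is connected and bipartite. Let $\phi$ fold it onto the single edge $\varepsilon_q$, with $\phi(u_q)=F(u_q)$. In particular $\phi(c_i)\in\{c_1,c_2\}$. Let $\phi$ send the loop at $c_i$ to the loop at $\phi(c_i)$.

\step{Step 5: Parallel copies}
On the two sides of each edge $a$ of $\G$, draw nearby copies $a^+$ and $a^-$ with the same endpoints as $a$. Map them to $\phi(a)$ in the same direction as $a$. The thin closed region between $a^+$ and $a^-$ is the \emph{lens} of $a$. The lenses are disjoint from $S'$.

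Let $\G'$ be the union of $\G$, the copies, the edges $k_q$, and $\partial S'$. The construction has the following properties.
\begin{itemize}
\item[(G1)] Every edge of $\G'$ meets $W$ in exactly one cross-cut. We parametrize $\phi$ so that it maps cross-cuts to cross-cuts.
\item[(G2)] For each $x$, the graph $\G'\cap U'_x$ is connected and contains $\partial U'_x$.
\item[(G3)] The vertex $o$ is not in $\phi(\G')$.
\end{itemize}

\subsection{The branched covering}
Extend $\phi$ by $F$ over $S'$. The components of $W\cap(S'\cup\G')$ are slices of $W$, and $\phi$ maps them to slices as required in Lemma \ref{lem:white}. Put $E=|\A|\deg F$. Since $|\Qf|\le2|\A|\le E$, the number of these slices is
\[
M=2E+3(4|\A|+3)+|\Qf|\le 9E+9 .
\]
As $E\ge2$, we have $10M+8\le150E$. So Lemma \ref{lem:white} applies. Define
\[
H=h_0^{-1}\circ p\circ h_1\ \text{ on }W,\qquad H=\phi\ \text{ on }S'\cup\G'.
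\]
The definitions agree on the overlap. The set $P_W$ lies in $\Delta_1\cup\Delta_2$, meets both discs, and misses all the lenses.

Let $B$ be the closed disc complementary to $W$. By (G1), $\G'\cap B$ is a disjoint union of stars, each with at least two legs. These stars cut $B$ into closed discs. On the discs that lie in $S'$, the map $H$ is already defined.

Let $\Omega$ be any of the other discs. By Lemma \ref{lem:white}(3), $H$ winds each arc of $\partial\Omega\cap\partial W$ at least three times around $\partial B$. The rest of $\partial\Omega$ consists of pairs of legs. By (G3), these are mapped to stars of $\G\cap B$ other than the star of $o$. Extend $H$ over $\Omega$ by Lemma \ref{lem:black}.

The map $H$ is now defined on $S^2$, and it preserves orientation on every region. The regions on the two sides of an edge are therefore mapped locally to opposite sides of its image. So $H$ is a local homeomorphism away from finitely many points, and hence a branched covering map. Both $W$ and $B$ are completely invariant.

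Every vertex of $\G'$ lies on some disc $\Omega$. It is therefore critical, since $H$ makes a full turn there within $\Omega$ alone. So all vertices of $\partial S$ are critical values, and so is $o$. The critical values of $H|_W$ generate $P_W$, and those of $H|_{\intr S'}$ generate $\Qj$. There are no others. Writing $V(\G)$ for the vertex set of $\G$, we obtain
\begin{equation}\label{eq:PH}
P_H=P_W\cup V(\G)\cup\Qj .
\end{equation}
In particular, $F$ is a piece of $H$.

\subsection{The obstructions}
We write $i(\cdot,\cdot)$ for the geometric intersection number. The next lemma is a quantitative form of the principle that obstructions avoid blown-up arcs \cite{PT}.

\begin{lem}\label{lem:block}
If $\Gamma$ is an irreducible obstruction of $H$, then $i(\gamma,a)=0$ for all $\gamma\in\Gamma$ and all edges $a$ of $\G$.
\end{lem}

\begin{proof}
Fix $a$ and $\gamma$. Put $\gamma$ in minimal position with $\phi(a)$, and let $r=i(\gamma,\phi(a))$. The arcs $a$ and $a^+$ are distinct lifts of $\phi(a)$, and they are isotopic relative to $P_H$.

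A component $\gamma'$ of $H^{-1}(\gamma)$ of degree $\delta(\gamma')$ meets all lifts of $\phi(a)$ in a total of $\delta(\gamma')r$ points. Hence $2\,i(\gamma',a)\le\delta(\gamma')r$. The arc $a$ meets $H^{-1}(\gamma)$ in exactly $r$ points, so $\sum_{\gamma'}i(\gamma',a)\le r$. Combining the two inequalities gives
\[
\sum_{\gamma'}\frac{i(\gamma',a)^2}{\delta(\gamma')}\le\frac12\, i(\gamma,\phi(a))^2 .
\]

Let $(w_\gamma)$ be a positive eigenvector of the Thurston transformation, with eigenvalue $\lambda\ge1$. Put $\Phi(a)=\sum_\gamma w_\gamma\, i(\gamma,a)^2$. Multiplying the last inequality by $w_\gamma$ and summing over $\Gamma$ gives $\lambda\Phi(a)\le\frac12\Phi(\phi(a))$. Taking $a$ with $\Phi(a)$ maximal shows that $\Phi=0$.
\end{proof}

\begin{prop}\label{prop:faithful}
The piece $F$ of $H$ is faithful.
\end{prop}

\begin{proof}
We first describe the lifts of a curve $\gamma\subset\intr S\setminus\Qj$. They miss $\G'$, because $H(\G')\subset\G$. The lifts in $S'$ are exactly the lifts under $F$. By (G2), every other lift lies in a face of $\G'$ that is an open disc. Such a face contains no point of $P_H$ unless it lies in $\Delta_1$ or $\Delta_2$. An essential curve in $\Delta_i$ separates a point of $P_W$ from $c_1$, which no curve in $\intr S$ does. Therefore:
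\begin{itemize}
\item[$(*)$] every essential lift of $\gamma$ under $H$ that is isotopic into $\intr S$ is a lift under $F$.
\end{itemize}
So a multicurve of $(S^2,Q)$ drawn in $\intr S$ has the same Thurston matrix, given by the same lifts, for $F$ and for $H$. It remains to show that every irreducible obstruction $\Gamma$ of $H$ is such a multicurve.

By Lemma \ref{lem:block} and the bigon criterion, we may assume that $\Gamma$ is disjoint from $\G$. The faces of $\G$ are $\intr S$, $\Delta_1$, $\Delta_2$, and discs containing no point of $P_H$.

Suppose that a curve of $\Gamma$ lies in some $\Delta_i$. All marked points of $\Delta_i$ lie in the disc $\Delta_i\cap W$, so this curve is isotopic into $W$. It is not parallel to $\partial W$, since $P_W$ meets both $\Delta_1$ and $\Delta_2$. Lifts of curves in $W$ lie in $W$, and $\partial W$ lifts only to itself. By irreducibility, all curves of $\Gamma$ are isotopic into $W$ and none is parallel to $\partial W$. Then $\Gamma$ is an obstruction of the polynomial $p$, contrary to (T1). Hence $\Gamma\subset\intr S$.

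Suppose that a curve of $\Gamma$ is parallel to some $\partial U_q$. Its lifts under $F$ are parallel to the curves $\partial U'_x$ with $F(x)=q$, and have degree $\deg_xF$. Such a lift is trivial if $x\notin Q$, and parallel to $\partial U_x$ if $x\in Q$. By $(*)$ and irreducibility, $\Gamma$ consists of the boundary curves of a cycle of holes. This cycle contains a critical point, so the spectral radius is less than one, a contradiction. (If $S\setminus\Qj$ is an annulus, its two boundary curves are isotopic, and the spectral radius is $1/\deg F$.)

So all curves of $\Gamma$ are essential and pairwise non-isotopic in $(S^2,Q)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:white}(2), collapsing $B$ turns $H$ into a map equivalent to $p$. Collapsing $W$ gives a topological polynomial $G$. By \eqref{eq:PH}, its finite post-critical set is $V(\G)\cup\Qj$, which has $4|\A|+1+|\Qj|$ points.

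If $\Qj=\emptyset$, then all post-critical points of $G$ are critical, and by (T2) $G$ is equivalent to a hyperbolic polynomial. Otherwise $F$ has no Levy cycle. A Levy cycle of $G$ would be a Levy cycle of $H$, and hence of $F$ by Proposition \ref{prop:faithful}. So $G$ is again equivalent to a polynomial by (T2). Lemma \ref{lem:equator} shows that $H$ is equivalent to $p\uplus g$.
\end{proof}

\section{The entropy dichotomy and finite subdivision rules}\label{sec:dichotomy}

\begin{thm}\label{thm:dichotomy}
For a monic post-critically finite polynomial $f$, the following are equivalent.
\begin{enumerate}
\item The core entropy of $f$ is positive.
\item For some $n\ge1$ and some hyperbolic post-critically finite polynomial $g$, the formal mating $f^n\uplus g$ has a Thurston obstruction and no Levy cycle.
\item For every post-critically finite branched covering $F$ with a periodic critical point and no Levy cycle, there are $N,n\ge1$ and a post-critically finite polynomial $g$ such that $F^N$ is a faithful piece of $f^n\uplus g$. If every critical orbit of $F$ contains a periodic critical point, then $g$ can be chosen hyperbolic.
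\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(3)$. By (T3) we may assume that $F$ is B\"ottcher expanding. Let $N$ be a large multiple of the period of a periodic critical point. Then $F^N$ has a fixed Fatou point and no Levy cycle. By Lemma \ref{lem:expanding} it has an invariant arc system. By \eqref{eq:width}, Theorem \ref{thm:main} applies to $F^N$ and $p=f^n$ for a suitable $n$.

$(3)\Rightarrow(2)$. Take for $F$ the cubic mating of Shishikura and Tan \cite{ST}. All its critical points are periodic, and it has an obstruction and no Levy cycle. Every iterate of $F$ is obstructed, and by (T3) no iterate has a Levy cycle. Both properties pass to $f^n\uplus g$ by faithfulness.

$(2)\Rightarrow(1)$. This is Park's argument. His graph intersecting obstruction theorem states that an irreducible obstruction is a Levy cycle if it intersects a forward invariant graph on which the map has zero entropy \cite[Section 7]{Park}. Suppose that $h(f)=0$, and let $\Gamma$ be an irreducible obstruction of a mating $f^n\uplus g$ without Levy cycles. Then $\Gamma$ can be isotoped off the Hubbard tree of $f$, and hence into the hemisphere of $g$. It is an obstruction of $g$, contrary to (T1).
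\end{proof}

\begin{thm}\label{thm:fsr}
Let $f$ be a monic post-critically finite polynomial of positive core entropy. There is a constant $c=c(f)$ with the following property. Let $F$ be the subdivision map of a finite subdivision rule on $S^2$, marked by its vertices. Suppose that every vertex is a Fatou point and that some vertex is fixed. Let $E$ be the number of level-$1$ edges. Then $F$ is a faithful piece of $f^n\uplus g$, where $\deg f^n\le E^c$ and $g$ is a hyperbolic polynomial with at most $2E+1$ finite post-critical points.
\end{thm}

\begin{proof}
The arc system of Example \ref{eg:fsr} satisfies $|\A|\deg F=E$. Take $n=m\lceil\log_2(150E)\rceil$, with $m$ as in \eqref{eq:width}, and apply Theorem \ref{thm:main}. Then $\deg f^n\le(300E)^{m\log_2\deg f}$, which is at most $E^c$ since $E\ge2$. Also $|P_g|=4|\A|+1\le2E+1$.
\end{proof}

\section{Julia sets in matings}\label{sec:julia}

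In general a piece of a rational map gives only an immersed copy of a Julia set. We use the lenses to show that our pieces are embedded.

We need the following semi-conjugacy theorem \cite[Theorem 1.1]{CPT1}. Let $H$ be equivalent to a rational map $R$, and locally conjugate to a power map at each critical cycle. Then there are isotopic homeomorphisms $\eta_j:(S^2,P_H)\to(\hat{\mathbb C},P_R)$, with $R\circ\eta_{j+1}=\eta_j\circ H$, that converge uniformly to a semi-conjugacy $\eta$. The fibers of $\eta$ are connected, and they are single points over the Fatou set. The map $H$ sends $\eta^{-1}(z)$ onto $\eta^{-1}(R(z))$, and does so injectively unless $z$ is a critical point of $R$.

\begin{thm}\label{thm:julia}
Let $f$ be a monic post-critically finite polynomial of positive core entropy, and let $F$ be a post-critically finite rational map with non-empty Fatou set. Then there are $N,n\ge1$, a post-critically finite polynomial $g$, a rational map $R$ equivalent to $f^n\uplus g$, and a quasiconformal homeomorphism $\Psi$ of $\hat{\mathbb C}$ such that $\Psi\circ F^N=R\circ\Psi$ near the Julia set $J_F$. In particular $\Psi(J_F)\subset J_R$. If $F$ is hyperbolic, then so is $g$.
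\end{thm}

\begin{proof}
Choose smoothly bounded holes in the Fatou set, and choose $N$ and $n$ as in the proof of Theorem \ref{thm:dichotomy}. We write $F$ for $F^N$. Let $H$ be the map of Section \ref{sec:main}. By (T1) and Proposition \ref{prop:faithful}, $H$ has no obstruction and is equivalent to a rational map $R$.

\step{Step 1: Normalization}
Replace $H$ by $H\circ\iota$, with $\iota$ from Lemma \ref{lem:ribbon}, and replace the lenses by their preimages under $\iota$. Now $H$ equals the rational map $F$ on the original surface $S'=F^{-1}(S)$. The graph $\G$ is unchanged, and the lenses are still disjoint from $S'$.

Choose an interior point $z_a$ of each edge $a$ of $\G$, and interior points $z_a^\pm$ of its copies. We adjust $H$ by an isotopy supported near the lenses. First slide points along the edges, so that $z_a,z_a^+,z_a^-$ all map to $z_{\phi(a)}$ and the other points of these edges approach the vertices under iteration. Next change $H$ in small discs about the vertices, so that these discs are attracted to the periodic vertices and $H$ is locally conjugate to a power map at each cycle of vertices. Near $P_W$, the map $H$ is already conjugate to $f^n$.

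The semi-conjugacy theorem now applies. Every point of $a\cup a^+\cup a^-$ other than $z_a$ and $z_a^\pm$ is attracted to a critical cycle. So $\eta$ sends it to the Fatou set, and its fiber is a single point.

\step{Step 2: The fibers do not leave the lenses}
Suppose that the fiber $Z$ through $z_a$ is not contained in the lens of $a$. Then $Z$ is not a single point, so $\eta(z_a)\in J_R$. Since $Z$ is connected, it meets $a^+\cup a^-$, and it can do so only at $z_a^+$ or $z_a^-$. Hence $H$ is not injective on $Z$, and $\eta(z_a)$ is a critical point of $R$.

It follows that the fiber through $z_{\phi(a)}$ contains a point of $P_H$. This point is not a vertex, since $\eta$ maps it to $J_R$. So it lies outside the lens of $\phi(a)$, and we can repeat the argument with $\phi(a)$. Thus the whole forward orbit of $\eta(z_a)$ consists of critical points. This is impossible in $J_R$.

So every fiber that meets $\partial S$ lies in the union of the lenses. Therefore
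\begin{equation}\label{eq:separate}
\eta(\partial S)\cap\eta(S')=\emptyset .
\end{equation}

\step{Step 3: The pullback argument}
By \eqref{eq:separate} and uniform convergence, $\eta_{j+1}(S')\subset\eta_j(\intr S)$ for large $j$. Replace $\eta_j$ by a nearby diffeomorphism $\Psi_0$ in the same isotopy class relative to $P_H$, and let $\psi$ be the corresponding lift near $\eta_{j+1}$. Enlarge the holes slightly, so that $\partial S$ contains no point of $P_H$. We then have
\[
R\circ\psi=\Psi_0\circ F\ \text{ on }S',\qquad \psi(S')\subset\Psi_0(\intr S).
\]
The map $\psi$ is quasiconformal on $S'$ and smooth near $\partial S'$.

The embeddings $\psi|_{S'}$ and $\Psi_0|_{S'}$ are isotopic relative to $P_H$. The surface $\Psi_0(S\setminus\Qj)$ is incompressible in $\hat{\mathbb C}\setminus P_R$, so they are also isotopic within $\Psi_0(\intr S)$ relative to $\Qj$. Hence there is a quasiconformal homeomorphism $\Psi_1$ that equals $\psi$ on $S'$ and is isotopic to $\Psi_0$ relative to the holes and $\Qj$.

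Lift this isotopy repeatedly through $F:S'\to S$ and $R:\psi(S')\to\Psi_0(S)$. We obtain homeomorphisms $\Psi_j$ such that $R\circ\Psi_{j+1}=\Psi_j\circ F$ on $S'$, and $\Psi_{j+1}=\Psi_j$ outside $F^{-j}(S)$. They are uniformly quasiconformal because $F$ and $R$ are holomorphic. The set $\bigcap_jF^{-j}(S)=J_F$ is nowhere dense, so the $\Psi_j$ converge to a quasiconformal homeomorphism $\Psi$. It satisfies $R\circ\Psi=\Psi\circ F$ on the neighborhood $S'$ of $J_F$. Since $\Psi$ takes repelling cycles to repelling cycles, $\Psi(J_F)\subset J_R$.
\end{proof}

\section{Examples}\label{sec:eg}

\begin{eg}[The airplane]
Let $f$ be the real quadratic polynomial whose critical point has period three. Its Hubbard tree has two edges $e_1,e_2$, with $f(e_1)=e_1\cup e_2$ and $f(e_2)=e_1$. The widths of the iterates $f^n$ are therefore Fibonacci numbers. By Theorem \ref{thm:julia}, every post-critically finite Julia set other than the sphere embeds quasiconformally in the Julia set of a mating with an iterate of $f$. This includes all post-critically finite Sierpi\'nski carpets.

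Passing to an iterate of $f$ is necessary in Theorem \ref{thm:dichotomy}(2). Every obstructed mating with $f$ itself has degree two, and so has a Levy cycle.
\end{eg}

\begin{eg}[Chebyshev polynomials]
The monic Chebyshev polynomial of degree $D$ has Hubbard tree $[-2,2]$ and width $D$. So a subdivision map as in Theorem \ref{thm:fsr} is a faithful piece of a mating with this polynomial for every $D\ge150E$, and the size of the mating can be taken linear in $E$. Applying Theorem \ref{thm:main} to an iterate of the Shishikura--Tan map shows that every Chebyshev polynomial of sufficiently large degree has an obstructed mating without Levy cycles.
\end{eg}

\begin{rem}
The periodic critical point in Theorems \ref{thm:dichotomy} and \ref{thm:julia} is needed for $F$ to be a proper piece of a map without Levy cycles. Essential boundary curves of holes around a cycle with no critical point would themselves form a Levy cycle. The rational maps excluded by this condition are exactly those covered by Meyer's theorem.
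\end{rem}

\end{document}
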